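\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\g}{\mathfrak g}
\newcommand{\one}{\mathbf 1}
\newcommand{\M}{\mathsf M}
\newcommand{\Ad}{\mathrm{Ad}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}
\DeclareMathOperator{\FP}{FPdim}
\DeclareMathOperator{\Rep}{Rep}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate,1]{label=\textnormal{(\arabic*)},leftmargin=*,itemsep=2pt}

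\title{Finite Nichols algebras in Wess--Zumino--Witten categories\\
and minimal models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the finite Nichols algebras in $SU(2)_k$ for every $k$,
and in the representation category of every Virasoro minimal model.
All of them are generated by simple currents, and the Fibonacci and
Yang--Lee categories have none.

For an arbitrary simple Lie algebra $\g$, we prove that at all but
finitely many levels $k$ every finite Nichols algebra in $\C(\g,k)$ is
generated by simple currents. In types $G_2$, $F_4$ and $E_8$ at large
level, even the Drinfeld center has no nontrivial finite Nichols
algebra. The proofs rest on an inequality between fusion multiplicities
which holds in any modular category.
\end{abstract}

\section{Introduction}

Finite-dimensional Nichols algebras of diagonal type were classified by
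Heckenberger~\cite{Hec}. Heckenberger and Vendramin~\cite{HV} treated
Yetter--Drinfeld modules over non-abelian groups with several simple
summands. Both classifications use reflections, which carry no
information about a single simple object. Over groups, the simple case
has been attacked through subracks and through reduction to positive
characteristic, see \cite{AHV,AC,FK}.

The same problem can be posed in any braided fusion category $\C$,
see Meir~\cite{Meir} and Lentner~\cite{Len}. Call $\B(V)$ finite if it
is an object of $\C$. The basic examples of categories with
non-integral dimensions are the Wess--Zumino--Witten categories
$\C(\g,k)$ and the Virasoro minimal models $\mathcal M(p,q)$.
Li~\cite{Li} developed reflection theory in this generality. He deduced
that the generating object of a finite Nichols algebra has length at
most one in $PSU(2)_k$ for odd $k$, in $SU(2)_{4m}$, and in
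$\Rep\mathcal M(2,p)$ \cite[Theorems~6.4 and~6.5, Corollary~6.6]{Li}.
This leaves open whether these categories contain any finite Nichols
algebra, and which ones.

We answer this question for all $SU(2)_k$ and all minimal models.
Write $J$ for the nontrivial invertible object, when there is one.
By Theorem~\ref{app:rank-one}, the nonzero objects $V$ with $\B(V)$
finite are exactly the following.
\[
\begin{array}{c|c|c|c}
 SU(2)_k&\Rep\mathcal M(p,q)&V&\B(V)\\\hline
 k\text{ odd}&pq\text{ odd}&J&\one\oplus J\oplus J^{\otimes2}\oplus J^{\otimes3}\\
 k\equiv2\bmod4&pq\equiv0\bmod4&J^{\oplus m},\ m\ge1&\text{exterior algebra}\\
 k\equiv0\bmod4&pq\equiv2\bmod4&\text{none}&
\end{array}
\]
In particular, the three families studied in \cite{Li} contain no
nontrivial finite Nichols algebra at all.

Our main result concerns Lie algebras of arbitrary type.
For every simple Lie algebra $\g$ there is a number $k_0$ such that
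\[
 k\ge k_0,\quad V\in\C(\g,k),\quad \B(V)\text{ finite}
 \quad\Longrightarrow\quad V\text{ is a sum of simple currents}
\]
(Theorem~\ref{app:main}). At these levels the finite Nichols algebras
are therefore of diagonal type and can be read off from \cite{Hec}.
The conclusion persists after taking the Deligne product with a fixed
modular category. For $G_2$, $F_4$ and $E_8$ at large level, the
Drinfeld center of $\C(\g,k)$ contains no nontrivial finite Nichols
algebra. This is an analogue for quantum group categories of the
collapse of finite simple groups of Lie type studied in \cite{AC}.
Some restriction on the level is necessary
(Remark~\ref{app:low}). We do not compute $k_0$, and the small levels
remain open when $\g\ne\mathfrak{sl}_2$.

The method works directly with a simple generating object.
Let $\B(V)$ be finite and let $X$ be simple. We consider the map of
Shapovalov type given by the adjoint action of $\B(V)$ on
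$\B(V)\otimes X$, compare \cite{HY} for diagonal type. A braided form
of Radford's trace formula \cite{Rad94} shows that its top component is
essentially the value at $\B(V)$ of the character of the fusion ring
attached to $X$. If this character is a Galois conjugate of the
Frobenius--Perron dimension, that value cannot vanish. It follows that
the rotation-invariant part of $\Hom(X,V^{\otimes n}\otimes X)$ must be
killed by the relations of $\B(V)$. Counting as Golod and
Shafarevich do \cite{GS}, we obtain an inequality in each degree $n$
(Theorem~\ref{ineq:main}).

The freedom to take a Galois conjugate is essential, since it lets us
place $X$ in the middle of the Weyl alcove. Galois symmetry of modular
data goes back to \cite{CG} and earlier work cited there, and
Gannon~\cite{Gan} used conjugates of the unit object to bound the
levels of exceptional quantum subgroups. To violate the inequality
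uniformly over the alcove, we use the multiplication of conformal
blocks, see \cite{Man}.

Section~\ref{sec:pre} fixes notation. Section~\ref{sec:ineq} proves the
trace formula and the inequality in an arbitrary modular category.
Section~\ref{sec:fusion} contains the estimates for fusion
multiplicities. The classification theorems and their consequences for
Hopf algebras are in Section~\ref{sec:app}.

\section{Preliminaries}\label{sec:pre}

\subsection{Modular categories}

Let $\C$ be a modular fusion category over $\mathbb C$, with braiding
$c$ and twist $\theta$. We refer to \cite[Chapter~8]{EGNO} and
\cite{BK} for background, and we take $\C$ to be strict.
We often write $UX$ and $U^n$ for tensor products of objects.
The multiplicity of a simple object $Y$ in $U$ is $[U:Y]$, and
$Y\subset U$ means that it is nonzero. Put
$\M_{U,X}=c_{X,U}c_{U,X}$, so that
$\theta_{UX}=\M_{U,X}(\theta_U\otimes\theta_X)$.

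Let $\ev:U\otimes W\to\one$ and $\coev:\one\to W\otimes U$ be a duality.
The partial trace of an endomorphism $f$ of $U\otimes X$ is
\begin{equation}\label{pre:trace}
 \tr_U(f)=(\ev\, c_{U,W}^{-1}\otimes\id_X)
 \bigl(\id_W\otimes(\theta_U^{-1}\otimes\id_X)f\bigr)(\coev\otimes\id_X).
\end{equation}
For simple $X$, define $\chi_X(U)$ by $\tr_U(\M_{U,X})=\chi_X(U)\id_X$.
The $\chi_X$ are exactly the characters of the fusion ring, and
$\tr_U(\M_{U,X}^{-1})=\overline{\chi_X(U)}\,\id_X$.

\begin{definition}
A simple object $X$ is a \textbf{Perron object} if
$\chi_X=\sigma\circ\FP$ for some
$\sigma\in\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$.
\end{definition}

If $X$ is a Perron object, then $\chi_X(U)\ne0$ for every $U\neq0$.
If $\D$ is another modular category, then $\sigma\circ\FP$ is also a
character of the fusion ring of $\D$. Hence $X\boxtimes X'$ is a Perron
object of $\C\boxtimes\D$ for some $X'$.

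\subsection{Nichols algebras}

The Nichols algebra of $V\in\C$ is $\B(V)=T(V)/I$, where $I(n)$ is the
kernel of the quantum symmetrizer on $V^n$, see \cite[Section~2.2]{Li}.
If $\B(V)$ is finite, so is the Nichols algebra of every summand of
$V$. The algebra $\B(\one)$ is infinite.

Until the end of Section~\ref{sec:ineq}, we assume that $V\ne0$ and
that $\theta_V=\vartheta\id_V$ for a scalar $\vartheta$. This holds if
$V$ is simple. The antipode $S$ acts on $V^n$ as $(-1)^n$ times the half
twist \cite[proof of Lemma~2.7]{Li}. Thus
\begin{equation}\label{pre:S2}
 S^2=\vartheta^{-n}\theta\qquad\text{in degree }n
\end{equation}
in every graded Hopf quotient of $T(V)$.

Let $I_{<m}$ be the ideal generated by the $I(a)$ with $a<m$, and choose
a complement $R_m$ of $I_{<m}(m)$ in $I(m)$. Then $R_0=R_1=0$, and the
$R_m$ generate $I$. For braided vector spaces, the idea of the next
lemma is due to Fang~\cite{Fang}.

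\begin{lemma}\label{pre:relations}
The twist acts on $R_m$ by $\vartheta^m$.
\end{lemma}

\begin{proof}
Since $I$ is a graded coideal, $I_{<m}$ is a Hopf ideal and $R_m$ embeds
into the primitive part of $T(V)/I_{<m}$. There $S=-\id$, and
\eqref{pre:S2} applies.
\end{proof}

\subsection{Rotations}

For a simple object $X$ and $n\ge1$, define
\[
 \tau_n=\vartheta\,(c_{V^{n-1},V}\otimes\id_X)(\id_{V^{n-1}}\otimes\M_{V,X})
 \in\operatorname{End}(V^nX),
 \qquad H_n=\Hom(X,V^nX).
\]
The underlying braid is $\sigma_1\cdots\sigma_{n-1}\sigma_n^2$.
It rotates the $n$ strands labelled $V$ by one step around the strand
labelled $X$, and its $n$-th power is the full twist. Hence $\tau_n^n$
acts on $\Hom(Y,V^nX)$ by $\theta_Y/\theta_X$ for simple $Y$.
In particular, $\tau_n^n=\id$ on $H_n$.

The Reshetikhin--Turaev space of the torus has a basis $(e_Y)$ indexed
by the simple objects, which we declare orthonormal. The projective
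action of $SL_2(\mathbb Z)$ on it is unitary, because the normalized
$S$-matrix is unitary and the twists are roots of unity. Let $N_V$ be
the operator of fusion with $V$. It is normal, of norm $\FP(V)$.

\begin{lemma}\label{pre:rotation}
Let $0<i<n$ and $u=\gcd(n,i)$. Let $\Gamma$ be the unitary operator of a
mapping class carrying the longitude of the torus to the curve with
$n/u$ longitudinal and $i/u$ meridional turns. Then
\[
 |\tr(\tau_n^i|H_n)|=|\langle e_X,\Gamma N_V^u\Gamma^{-1}e_X\rangle|
 \le\FP(V)^u.
\]
\end{lemma}

\begin{proof}
This is a standard computation in the TQFT of $\C$
\cite[Chapter~IV]{Tur}, see also \cite{NS}.
The space $H_n$ is attached to a sphere with $X$ and $X^*$ at the poles
and $n$ points labelled $V$ on the equator. Up to a root of unity
coming from framings, the trace is the invariant of $S^2\times S^1$
containing the mapping torus of these points under rotation by
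$2\pi i/n$. The strands labelled $V$ form $u$ parallel copies of the
stated curve on the equatorial torus. The complement of this torus
consists of two solid tori whose cores are labelled $X$ and $X^*$.
A longitude labelled $V$ acts by $N_V$, so each copy acts by
$\Gamma N_V\Gamma^{-1}$.
\end{proof}

\section{An inequality for finite Nichols algebras}\label{sec:ineq}

We first express partial traces over a finite Nichols algebra through
its integral. We then apply the result to the adjoint action.
Throughout this section, $B=\B(V)$ is finite, with multiplication $\mu$
and highest degree $d$.

\subsection{The trace formula}

The objects of left and of right integrals of $B$ are invertible
\cite{Tak}. Both contain $g=B(d)$, so both are equal to $g$.
Let $\iota:g\to B$ and $\pi:B\to g$ be the inclusion and the projection,
and put $\omega=\Delta\iota$. Let $s\ne0$ be the scalar by which $S$
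acts on $g$. Let $\phi$ be the automorphism of $B$ acting by
$\vartheta^n$ on $B(n)$.

\begin{lemma}\label{ineq:trace}
We have $B(d-n)\cong g\otimes B(n)^*$. For every object $X$ and every
endomorphism $f$ of $B\otimes X$,
\begin{equation}\label{ineq:radford}
 (\pi\mu\otimes\id_X)\bigl(S\otimes(\phi^{-1}\otimes\id_X)f\bigr)
 (\omega\otimes\id_X)=s\,\id_g\otimes\tr_B(f).
\end{equation}
\end{lemma}

\begin{proof}
In any braided Hopf algebra,
\[
 (\mu\otimes\id)(S\otimes\Delta\mu)(\Delta\otimes\id)
 =(\id\otimes\mu)(c_{B,B}\otimes\id)(\id\otimes\Delta).
\]
Compose with $\id\otimes\iota$ on the right and with $\pi\otimes\id$ on
the left. We have $\mu(\id\otimes\iota)=\varepsilon\otimes\iota$, and
$(\pi\otimes\id)\omega=\id_g\otimes\eta$ for reasons of degree.
With $e=\pi\mu(S\otimes\id)$, we obtain
\[
 (e\otimes\id_B)(\id_B\otimes\omega)=c_{B,g}.
\]
Put $W=g^{-1}\otimes B$, identify $g^{-1}\otimes g$ with $\one$, and set
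\[
 \coev=\id_{g^{-1}}\otimes\omega,\qquad
 \ev=(\id_{g^{-1}}\otimes e)(c_{B,g^{-1}}\otimes\id_B).
\]
Then $(\ev\otimes\id_B)(\id_B\otimes\coev)=c_{B,g^{-1}\otimes g}=\id_B$.
So the dual of $B$ is a retract of $W$. The two objects have the same
length, and therefore $(\ev,\coev)$ is a duality. It pairs degree $n$
with degree $d-n$, which gives the first assertion.

The hexagon identity gives
$\ev\, c_{B,W}^{-1}=\id_{g^{-1}}\otimes e\,c_{B,B}^{-1}$.
Since $\mu c_{B,B}^{-1}=S^{-1}\mu(S\otimes S)$, we have
\[
 e\,c_{B,B}^{-1}=\pi\mu\, c_{B,B}^{-1}(\id\otimes S)
 =s^{-1}\pi\mu(S\otimes S^2).
\]
Substitute this into \eqref{pre:trace} and use
$S^2\theta^{-1}=\phi^{-1}$, which is \eqref{pre:S2}.
\end{proof}

The next statement is the form taken here by Radford's formula for the
fourth power of the antipode \cite{Rad76}.

\begin{corollary}\label{ineq:twist}
If $V$ is simple, then $\M_{V,g}=\vartheta^{-2}$.
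In particular, $g^{j}\cong\one$ implies $\vartheta^{2j}=1$.
\end{corollary}

\begin{proof}
Let $\omega_{a,b}$ be the component of $\omega$ of bidegree $(a,b)$.
Applying \eqref{ineq:radford} to the projection onto $B(n)$, with
$X=\one$, gives
\[
 \pi\mu(S\otimes\id)\omega_{d-n,n}=s\,\vartheta^n\dim B(n).
\]
The object $B(d-1)\cong gV^*$ is simple, so $S$ acts on it by a scalar
$s'$. Put $b=\pi\mu\,\omega_{d-1,1}$ and $b'=\pi\mu\,\omega_{1,d-1}$.
The cases $n=1$, $d-1$, $d$ read
\[
 s'b=s\vartheta\dim V,\qquad
 -b'=s\vartheta^{d-1}\dim g\,\dim V,\qquad
 1=s\vartheta^d\dim g.
\]
From $\Delta S=(S\otimes S)c\Delta$ and $\mu(S\otimes S)c=S\mu$ we get
$sb'=sb$. Hence $b=-\vartheta^{-1}\dim V$, and $s'=-s\vartheta^2$
because $\dim V\neq0$. Squaring and using \eqref{pre:S2} gives
$\theta_{gV^*}=\vartheta^3\theta_g$. On the other hand,
$\theta_{gV^*}=\vartheta\,\theta_g\M_{V,g}^{-1}$.
\end{proof}

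\subsection{The adjoint action}

\begin{proposition}\label{ineq:onto}
Let $X$ be simple with $\chi_X(B)\ne0$. For every $n\ge1$,
\[
 V^nX=\im(\id-\tau_n)+\sum_{m=2}^{n}R_mV^{n-m}X.
\]
\end{proposition}

\begin{proof}
Make $E=B\otimes X$ a $B$-bimodule, with actions
\[
 a_l=\mu\otimes\id_X,\qquad
 a_r=(\mu\otimes\id_X)(\id_B\otimes c_{B,X}^{-1})(\id_E\otimes\phi^{-1}).
\]
As for any bimodule, the right adjoint action
\[
 \triangleleft=a_r(a_l\otimes\id)(S\otimes\id_E\otimes\id)
 (c_{E,B}\otimes\id)(\id_E\otimes\Delta)
\]
makes $E$ a right $B$-module. Its restriction to $B(0)\otimes X$ is a
graded map of right modules $\Sigma:X\otimes B\to E$, where $B$ acts on
$X\otimes B$ by multiplication. Explicitly,
\[
 \Sigma=(\mu\otimes\id_X)
 \bigl(S\otimes(\phi^{-1}\otimes\id_X)\M_{B,X}^{-1}\bigr)
 (\Delta\otimes\id_X)\,c_{X,B}.
\]
By \eqref{ineq:radford}, the restriction of $\Sigma$ to $X\otimes g$ is
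$s\,\overline{\chi_X(B)}\,c_{X,g}$, which is injective.
If $\ker\Sigma$ were nonzero, its highest component would be annihilated
by the augmentation ideal, and would thus lie in $X\otimes g$.
So $\Sigma$ is injective. It is then bijective, by comparison of lengths.

Since $B$ is generated by $V$, it follows that
$E(n)=E(n-1)\triangleleft V$. On $E\otimes V$ we have
\[
 \triangleleft=\vartheta^{-1}(\mu\otimes\id_X)(\id_B\otimes c_{V,X}^{-1})
 -(\mu\otimes\id_X)\,c_{E,V}.
\]
After composition with the isomorphism $\vartheta(\id\otimes c_{V,X})$,
this is the map $B(n-1)VX\to B(n)X$ induced by $\id-\tau_n$. Hence
\[
 V^nX=\im(\id-\tau_n)+I(n)X.
\]
Finally, $I(n)$ is the sum of the subobjects $V^aR_mV^b$ with
$a+m+b=n$. By naturality, $\tau_n^a$ maps $R_mV^{a+b}X$ onto
$V^aR_mV^bX$. These two subobjects therefore have the same image modulo
$\im(\id-\tau_n)$.
\end{proof}

\begin{theorem}\label{ineq:main}
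Let $\theta_V=\vartheta\id_V$, let $\B(V)$ be finite, and let $X$ be a
Perron object.
\begin{enumerate}
\item No simple summand $Y$ of $VX$ has $\theta_Y=\theta_X$.
In particular, $[VX:X]=0$.
\item For every $n\ge2$,
\begin{equation}\label{ineq:gs}
 \frac1n\sum_{i=0}^{n-1}\tr(\tau_n^i|H_n)
 \le\sum_{m=2}^{n}\ \sum_{\theta_Z=\vartheta^m}[V^m:Z]\,[ZV^{n-m}X:X],
\end{equation}
where $Z$ runs through the simple objects with the indicated twist.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $\chi_X(B)\ne0$, so Proposition~\ref{ineq:onto} applies.
For $n=1$ it says that $\id-\tau_1$ is surjective, and $\tau_1$ acts on
$Y$ by $\theta_Y/\theta_X$. This proves (1). For (2), apply
$\Hom(X,-)$. The left side of \eqref{ineq:gs} is the dimension of the
cokernel of $\id-\tau_n$ on $H_n$. It is at most
$\sum_m[R_mV^{n-m}X:X]$. Now use $R_m\subseteq V^m$ and
Lemma~\ref{pre:relations}.
\end{proof}

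\begin{remark}\upshape
Suppose that $\C$ is unitary, has no nontrivial invertible object, and
has no simple object of twist $-1$. If $V$ is simple and $\B(V)$ is
finite, then $\vartheta=1$ by Corollary~\ref{ineq:twist}. This
contradicts Theorem~\ref{ineq:main}(1) for $X=\one$. So $\C$ has no
nontrivial finite Nichols algebra. An example is the Drinfeld center of
the Haagerup category, whose twists have order dividing $39$
\cite{Izumi}.
\end{remark}

\section{Fusion multiplicities at large level}\label{sec:fusion}

We show that for a weight far from the simple currents, the right side
of \eqref{ineq:gs} is negligible compared with $\dim H_n$. The only
tools are the quantum dimension formula and a monotonicity property of
fusion multiplicities.

\subsection{Affine weights}

Fix a simple Lie algebra $\g$ of rank $r$, with roots $\Phi$, root
lattice $Q$ and Weyl vector $\varrho$. Long roots have square length
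$2$. Let $a_i$ and $a_i^\vee$, $0\le i\le r$, be the marks and comarks of
the affine diagram. A \emph{weight} is a sum
$\lambda=\sum_{i=0}^r\lambda_i\omega_i$ of affine fundamental weights
with \emph{labels} $\lambda_i\in\mathbb N_0$. It has level
$k=\sum a_i^\vee\lambda_i$ and finite part $\bar\lambda$, and it defines
a simple object $V_\lambda$ of $\C(\g,k)$. Elements of $Q$ are added to
weights without changing the level. With $\kappa=k+h^\vee$, the twist
and the dimension of $V_\lambda$ are
\[
 \theta_\lambda=\exp\Bigl(\pi\sqrt{-1}\,
 \frac{|\bar\lambda+\varrho|^2-|\varrho|^2}{\kappa}\Bigr),\qquad
 d_\lambda=\prod_{\alpha>0}
 \frac{\sin(\pi(\alpha,\bar\lambda+\varrho)/\kappa)}
      {\sin(\pi(\alpha,\varrho)/\kappa)}.
\]
For these formulas and for the Kac--Walton rule, see
\cite[Section~3.3]{BK} and \cite[Chapter~16]{DMS}. We use two
consequences of that rule. If $\mu+\nu$ has nonnegative labels for every
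weight $\nu$ of the $\g$-module with highest weight $\bar\lambda$, then
$[V_\lambda V_\mu:V_{\mu+\nu}]$ is the multiplicity of $\nu$ in that
module. In all cases, $V_\nu\subset V_\lambda^nV_\mu$ implies
$|\bar\nu-\bar\mu|\le n|\bar\lambda|$, since folding into the alcove does
not increase the distance to a point of the alcove.

A node $i$ is \emph{special} if $a_i=1$. The objects $V_{k\omega_i}$ with
$i$ special are the \emph{simple currents}. For $k>2$ they are all the
invertible objects \cite{Fuchs}. Tensoring with them permutes the labels
by diagram automorphisms, transitively on the special nodes. Put
\[
 \mathcal E=\{\omega_i: i\text{ not special}\}\cup
 \{\omega_i+\omega_{i'}: i\ne i'\text{ special}\},
\]
\[
 L(\lambda)=\max\{t:\lambda-t\eta\text{ is a weight for some }\eta\in\mathcal E\}.
\]
Then $L(\lambda)=0$ exactly for the simple currents. In general,
\begin{equation}\label{fus:current}
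 V_\lambda\cong J\otimes V_{\lambda^\circ},\qquad
 J\text{ a simple current},\quad
 \lambda^\circ_i\le L(\lambda)\ \ (1\le i\le r).
\end{equation}

The symbols $\lesssim$ and $\asymp$ denote inequality and equality up to
positive constant factors. The constants never depend on the weights or
the levels.

\begin{lemma}\label{fus:dim}
Let $N$ be the number of positive roots.
\begin{enumerate}
\item If $\lambda_i+1\asymp\lambda'_i+1$ for all $i$, then
$d_\lambda\asymp d_{\lambda'}$. The two levels may differ.
\item We have $d_\lambda\lesssim\kappa^N$. If all labels of $\lambda$ are
$\gtrsim\kappa$, then $d_\lambda\asymp\kappa^N$.
\item We have $d_\lambda\gtrsim L(\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $u_\alpha=(\alpha,\bar\lambda+\varrho)$, we have
$d_\lambda\asymp\prod_{\alpha>0}u_\alpha(\kappa-u_\alpha)/\kappa$.
The numbers $u_\alpha$, $\kappa-u_\alpha$ and $\kappa$ are fixed nonzero
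linear forms in the $\lambda_i+1$ with nonnegative coefficients.
This gives (1) and (2). Each factor of the product is at least
$\frac12\min(u_\alpha,\kappa-u_\alpha)\gtrsim1$. For the simple root
$\alpha_i$, the form $u_{\alpha_i}$ involves $\lambda_i$. The form
$\kappa-u_{\alpha_i}$ involves all other labels, and it involves
$\lambda_i$ if $i$ is not special. So one factor is $\gtrsim L(\lambda)$.
\end{proof}

\begin{lemma}\label{fus:add}
Let $\lambda^1,\dots,\lambda^t,\nu$ be weights of one level, and let
$\mu^1,\dots,\mu^t,\zeta$ be weights of another. If
$V_\zeta\subset V_{\mu^1}\cdots V_{\mu^t}$, then
\[
 [V_{\lambda^1+\mu^1}\cdots V_{\lambda^t+\mu^t}:V_{\nu+\zeta}]
 \ge[V_{\lambda^1}\cdots V_{\lambda^t}:V_\nu].
\]
\end{lemma}

\begin{proof}
This is well known, see \cite{Man}. The multiplicities are dimensions of
spaces of conformal blocks on $\mathbb P^1$. These are dual to spaces of
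sections of line bundles on the smooth connected stack of parabolic
bundles, and the line bundle depends additively on the weights
\cite{LS,Kum}. Multiplication by a nonzero section is injective.
\end{proof}

\subsection{A fixed level}

Choose a multiple $\ell$ of the levels of all $\eta\in\mathcal E$, so
large that some weight $\xi$ of level $\ell$ has all labels $\geq3$.
Then $\xi+\alpha$ is a weight for every $\alpha\in\Phi$. For
$\eta\in\mathcal E$, let $\tilde\eta$ be the multiple of $\eta$ of level
$\ell$.

Let $\C_0\subseteq\C(\g,\ell)$ be spanned by the $V_\lambda$ with
$\bar\lambda\in Q$, and let $\Ad\in\C_0$ be the adjoint representation.
It is not invertible, $\Ad\subset\Ad^2$, and $V_\xi\subset\Ad\,V_\xi$.
Since $\ell>2$, Sawin's classification \cite{Saw} shows that every fusion
subcategory with a non-invertible simple object contains $\C_0$.

Let $U=V_{\tilde\eta}$, which is not invertible. The subcategory
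generated by $U$ contains $\Ad$. So the subcategory generated by $UU^*$
contains $\Ad\otimes\Ad^*$, and hence $\C_0$. If $\one\subset U^e$, then
$UU^*$ is a summand of $U^e$. Thus $U^j$ contains every simple object of
$\C_0$ when $j$ is a large multiple of $e$.

Call an integer $j>r$ \emph{admissible} if
\begin{enumerate}
\item $\one\subset V_\lambda^j$ for every weight $\lambda$ of every
level;
\item $V_{\tilde\eta}^j$ contains every simple object of $\C_0$, for all
$\eta\in\mathcal E$.
\end{enumerate}
By Lemma~\ref{fus:add}, it suffices to check (1) for the finitely many
fundamental weights. So admissible integers exist, and their multiples
are admissible. Fix an admissible $j$ and put $n=2j$. From now on
constants may depend on $\g$ and $j$.

For weights of a common level and $2\le m\le n$, define
\[
 h(\lambda;\mu,\nu)=[V_\lambda^nV_\mu:V_\nu],\qquad
 h_m(\lambda;\mu,\nu;\zeta)
 =[V_\lambda^m:V_\zeta]\,[V_\zeta V_\lambda^{n-m}V_\mu:V_\nu].
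\]
Then $h=\sum_\zeta h_m$. By Lemma~\ref{fus:add}, neither function
decreases when we add to its arguments a tuple on which it is nonzero.

\begin{lemma}\label{fus:base}
Let $\eta\in\mathcal E$.
\begin{enumerate}
\item $h(\lambda;\mu,\mu)\ne0$ for all $\lambda,\mu$ of the same level.
\item $h(t\tilde\eta;t\xi,t\xi+\gamma)\ne0$ if $\gamma$ is a sum of at
most $t$ roots.
\item For each $m$ there are weights $\zeta_1\ne\zeta_2$ with
$h_m(\tilde\eta;\xi,\xi;\zeta_i)\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from $\one\subset V_\lambda^n$. Put $U=V_{\tilde\eta}$.
The object $U^n$ contains every simple object of $\C_0$, so
$V_{\xi+\alpha}\subset U^nV_\xi$ for $\alpha\in\Phi\cup\{0\}$.
Adding $t$ such tuples gives (2).

For (3), we first show that $U^m$ is not isotypic. Otherwise $UW$ is
isotypic for each simple $W\subset U^{m-1}$, so $\M_{U,W}$ is a scalar.
Then $W$ centralizes $UU^*$, and hence $\C_0$. Since $\C_0$ contains the
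adjoint subcategory of $\C(\g,\ell)$, the object $W$ is invertible
\cite[Corollary~8.22.8]{EGNO}. So $U^{j(m-1)}$ is a sum of invertible
objects. But it contains $\Ad$, a contradiction.

For $t\ge j$, the object $U^t$ contains every simple object whose class
modulo $Q$ is that of $t\tilde\eta$. If $m\le j$, it follows that
$Z^*\subset U^{n-m}$ for each $Z\subset U^m$. Then any two distinct
simple summands of $U^m$ will do.

If $m>j$, choose a simple $W\subset U^{n-m}$ and put $Z_1=W^*$. Then
$Z_1\subset U^m$. There is a simple $Z_2\subset Z_1\Ad$ different from
$Z_1$. Otherwise, as $\Ad$ generates $\C_0$, the object $Z_1$ would be
alone in its class, and $U^m$ would be isotypic. Now $Z_2\subset U^m$,
$\one\subset Z_1W$ and $\Ad\subset Z_2W$. Thus
$V_\xi\subset Z_iWV_\xi$ for $i=1,2$.
\end{proof}

\subsection{Two estimates}

In this subsection, $\lambda$ and $\mu$ are weights of level $k$, and
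all labels of $\mu$ are at least $\kappa/(8h^\vee)$. Put $L=L(\lambda)$
and $D=d_\lambda$. Choose $\eta\in\mathcal E$ such that $\lambda-L\eta$
is a weight. Note that $L\le k$.

\begin{proposition}\label{fus:lower}
If $L$ is sufficiently large, then $h(\lambda;\mu,\mu)\gtrsim D^n/L^r$.
\end{proposition}

\begin{proof}
Let $0<\epsilon\le1/2$ be a constant, to be fixed below. Define
$\lambda'$ by $\lambda'_i=\lfloor\epsilon\lambda_i\rfloor$. Let $\mu'$
have the same level as $\lambda'$, with
$\mu'_i=\lfloor\epsilon\mu_i\rfloor$ for $i\ge1$. Then
$\mu'_0=\epsilon\mu_0+O(1)$, so $\mu'$ is a weight for large $L$.
There is a constant $c_0>0$, independent of $\epsilon$, such that for
$t=\lfloor c_0L\rfloor$ and large $L$ both
\[
 \lambda''=\lambda-\lambda'-t\tilde\eta,\qquad \mu''=\mu-\mu'-t\xi
\]
are weights. They have the same level.

We have $L(\lambda')\le\epsilon L$, and $J^n\cong\one$ for every simple
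current $J$. By \eqref{fus:current}, each
$V_{\nu'}\subset V_{\lambda'}^nV_{\mu'}$ satisfies
\[
 \bar\mu'-\bar\nu'\in Q,\qquad|\bar\mu'-\bar\nu'|\le C\epsilon L,
\]
with $C$ independent of $\epsilon$. Fix $\epsilon$ so small that, for
large $L$, every such difference is a sum of at most $t$ roots.

By Lemma~\ref{fus:dim}, the dimension of $V_{\lambda'}^nV_{\mu'}$ is
$\asymp D^n\kappa^N$. This object has $\lesssim L^r$ distinct simple
summands, each of dimension $\lesssim\kappa^N$. Hence
$h(\lambda';\mu',\nu')\gtrsim D^n/L^r$ for some $\nu'$.
Put $\gamma=\bar\mu'-\bar\nu'$. Then
\[
 (\lambda;\mu,\mu)=(\lambda';\mu',\nu')
 +(t\tilde\eta;t\xi,t\xi+\gamma)+(\lambda'';\mu'',\mu'').
\]
By Lemma~\ref{fus:base}, $h$ is nonzero on the last two tuples.
So $h(\lambda;\mu,\mu)\ge h(\lambda';\mu',\nu')$.
\end{proof}

\begin{proposition}\label{fus:upper}
Let $L\geq1$, $2\le m\le n$ and $z\in\mathbb C$. Then, with a constant
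independent of $z$,
\[
 \sum_{\theta_\zeta=z}h_m(\lambda;\mu,\mu;\zeta)\lesssim D^n/L^{r+1/3}.
\]
\end{proposition}

\begin{proof}
Denote the sum by $A$. Take $\zeta_1,\zeta_2$ from
Lemma~\ref{fus:base}(3) and put $\delta=\bar\zeta_2-\bar\zeta_1\ne0$.
Choose an integer $0\le K\le L$ with $K+1\gtrsim L^{1/3}$ and
$K^3|\delta|^2<2\kappa$. For $0\le i\le K$, we have
\[
 h_m(K\tilde\eta;K\xi,K\xi;K\zeta_1+i\delta)\ne0.
\]
Let $\gamma$ be a sum of at most $L$ roots. By Lemma~\ref{fus:base}(2),
there is a weight $\zeta_\gamma$ with
$h_m(L\tilde\eta;L\xi,L\xi+\gamma;\zeta_\gamma)\ne0$. Put
\[
 \lambda^+=\lambda+(K+L)\tilde\eta,\qquad\mu^+=\mu+(K+L)\xi.
\]
Adding the two tuples gives, for all $\zeta$ and $i$,
\begin{equation}\label{fus:shift}
 h_m(\lambda;\mu,\mu;\zeta)\le
 h_m(\lambda^+;\mu^+,\mu^++\gamma;\zeta+\zeta_\gamma+K\zeta_1+i\delta).
\end{equation}

Fix $\gamma$, and let $(\zeta,i)$ run through the pairs with
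$\theta_\zeta=z$. We claim that each value of the last argument in
\eqref{fus:shift} occurs at most twice. For a given value, $\zeta$ is
determined by $i$, and $f(i)=|\bar\zeta+\varrho|^2$ is a quadratic
polynomial in $i$ with leading coefficient $|\delta|^2$. Suppose that
$i_1<i_2<i_3$ all occur. Then the $f(i_a)$ are congruent modulo
$2\kappa$, so
\begin{multline*}
 |\delta|^2(i_2-i_1)(i_3-i_2)(i_3-i_1)\\
 =(i_2-i_1)\bigl(f(i_3)-f(i_2)\bigr)-(i_3-i_2)\bigl(f(i_2)-f(i_1)\bigr)
 \in2\kappa\mathbb Z.
\end{multline*}
The left side lies strictly between $0$ and $2\kappa$, which proves the
claim. Summing \eqref{fus:shift} now yields
\[
 (K+1)A\le2\,h(\lambda^+;\mu^+,\mu^++\gamma).
\]
Multiply by $d_{\mu^++\gamma}$ and sum over $\gamma$:
\[
 (K+1)A\sum_\gamma d_{\mu^++\gamma}\le2\,d_{\lambda^+}^{\,n}\,d_{\mu^+}.
\]
There are $\asymp L^r$ elements $\gamma$. The weights $\mu^+$ and
$\mu^++\gamma$ have level $\asymp\kappa$, and their labels are at least
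those of $\mu$. So their dimensions are $\asymp\kappa^N$. The labels of
$\lambda$ on the support of $\eta$ are at least $L$, so
$d_{\lambda^+}\asymp D$ by Lemma~\ref{fus:dim}(1).
Thus $(K+1)L^rA\lesssim D^n$.
\end{proof}

\section{Applications to finite Nichols algebras}\label{sec:app}

We now choose Perron objects in the middle of the alcove and apply
Theorem~\ref{ineq:main}. Degrees one and two suffice for $SU(2)_k$ and
the minimal models. The general case uses the degree $n$ of
Section~\ref{sec:fusion}.

\subsection{\texorpdfstring{$SU(2)_k$}{SU(2)k} and the Virasoro minimal models}

Let $p,q\ge2$ be coprime. After interchanging them if necessary, $q$ is
odd. The category $\Rep\mathcal M(p,q)$ is modular \cite{Huang}. Its
fusion rules and modular data are given in
\cite[Chapters~8 and~10]{DMS}. Each simple object is $L_{r,s}$ for a
unique pair with $1\le r<p$, $1\le s<q$ and $s$ odd. The objects
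$A_r=L_{r,1}$ span a subcategory $\mathcal A$ with the fusion rules of
$SU(2)_{p-2}$. The objects $C_s=L_{1,s}$ span a subcategory $\mathcal P$
with those of $PSU(2)_{q-2}$. The whole category is
$\mathcal A\boxtimes\mathcal P$, with $L_{r,s}=A_rC_s$. The twists are
\[
 \theta_{A_r}=x^{r^2-1},\qquad\theta_{C_s}=y^{(s^2-1)/8},
\]
where $x$ and $y$ are primitive roots of unity of orders $4p$ and $q$.
The fusion rings are generated by $A_2$ and $C_3$, when these exist, and
\[
 \chi_{A_a}(A_2)=-2\cos(\pi qa/p),\qquad
 \chi_{C_b}(C_3)=1+2\cos(2\pi pb/q).
\]
We treat $SU(2)_k$ at the same time. Here $p=k+2$, the factor
$\mathcal P$ is trivial, the twists have the same form, and
$\chi_{A_a}(A_2)=2\cos(\pi a/p)$.

For $p\ge3$, the only nontrivial invertible object is $J=A_{p-1}$.
For $p=2$ there is none.

\begin{theorem}\label{app:rank-one}
Let $\C$ be $SU(2)_{p-2}$ or $\Rep\mathcal M(p,q)$ with $q$ odd, and let
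$V\in\C$ be nonzero. Then $\B(V)$ is finite if and only if
\begin{enumerate}
\item $p$ is odd and $V\cong J$, or
\item $4\mid p$ and $V\cong J^{\oplus m}$ for some $m\ge1$.
\end{enumerate}
In the first case $\B(V)$ has length four, and in the second it is an
exterior algebra.
\end{theorem}

\begin{proof}
We first choose a Perron object $X=A_aC_b$. Let $b$ be the odd one of
the numbers $(q\pm1)/2$, or $b=1$ if $\mathcal P$ is trivial. Let
\[
 a=1\ \ (p=2),\qquad a=\tfrac p2-1\ \ (4\mid p),\qquad
 a=\tfrac p2-2\ \ (p\equiv2\bmod4,\ p\ge6).
\]
For odd $p$, the two values $a=(p\pm1)/2$ give opposite values of
$\chi_{A_a}(A_2)$. Take the one for which this number is
$2\cos(\pi u/p)$ with $u$ odd. In all cases with $p\geq3$,
$\chi_{A_a}(A_2)=2\cos(\pi u/p)$ with $u$ prime to $2p$. Also $pb$ is
prime to $q$. Since $2p$ and $q$ are coprime, a single Galois
automorphism carries $\FP$ to $\chi_X$.

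The fusion rules give $[C_sC_b:C_b]=1$ for all $s$. They give
$[A_rA_a:A_a]=1$ for all odd $r$, except for $r=p-1$ when $4\mid p$, and
for $r\in\{p-3,p-1\}$ when $p\equiv2\bmod4$ and $p\ge6$.

Let $V=A_rC_s$ be simple, with $\B(V)$ finite. Every invertible object
has order at most two, so $\vartheta^4=1$ by
Corollary~\ref{ineq:twist}. This means that
\begin{equation}\label{app:cong}
 r^2\equiv1\bmod p,\qquad s^2\equiv1\bmod q.
\end{equation}
Put $r'=\min(r,p-r)$ and $s'=\min(s,q-s)$, with $s'=1$ if $\mathcal P$ is
trivial. Then $V^2$ is the sum of the objects $A_iC_z$ with $i,z$ odd,
$i<2r'$ and $z<2s'$. We show that $V\cong J$.

\emph{Suppose that $r$ is even.} By \eqref{app:cong}, $p$ is odd and
$\vartheta^2=-1$. All summands of $V^2$ have twists of odd order, so the
right side of \eqref{ineq:gs} vanishes for $n=2$. Moreover
$\dim H_2=r's'$. By Lemma~\ref{pre:rotation},
\[
 r's'\le|\tr(\tau_2|H_2)|\le\FP(V)
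 =\frac{\sin(\pi r'/p)}{\sin(\pi/p)}\cdot\FP(C_s).
\]
The two factors are at most $r'$ and $s'$, with equality only if $r'=1$
and $s'=1$, respectively. Hence $V\cong J$.

\emph{Suppose that $r$ is odd.} By Theorem~\ref{ineq:main}(1),
$[VX:X]=0$, so $r$ is one of the exceptions listed above. The case
$r=p-3$ with $p\equiv2\bmod4$ and $p\geq6$ is impossible, since
\eqref{app:cong} would give $p\mid8$. Thus $V=JC_s$ with $p$ even, and
$\vartheta^2=1$. Assume that $s'>1$. The odd number $q>2s'$ divides
$s'^2-1$, which forces $q\ge15$ and either $s'=4$ or $s'\ge6$.

We have $\dim H_2=s'$. For $n=2$, the right side of \eqref{ineq:gs}
counts the odd $z<2s'$ with $z^2\equiv1\bmod q$. Suppose that $z$ and
$z+2i$ are two of them, with $1\le i\le3$. Then $q$ divides $i(z+i)$, and
hence $i(1-i^2)$. For $i=2,3$ this gives $q\le3$. For $i=1$ it gives
$q\mid z+1$, although $z\le q-2$. So any two of these numbers differ by
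at least $8$, and there are at most $\lceil s'/4\rceil$ of them.

Next we show that $|\tr(\tau_2|H_2)|\le1$. The factor $\mathcal A$
contributes a one-dimensional space, so we may work in $\mathcal P$.
Its $S$- and $T$-matrices are, up to scalars, those of the Weil
representation on odd functions on $\mathbb Z/q$, with
$e_{C_z}=(\delta_z-\delta_{-z})/\sqrt2$. Fusion with $C_s$ is the sum of
the translations by $1-s,3-s,\dots,s-1$. The sum of all $q$ translations
kills odd functions. So fusion with $C_s$ is, up to sign, the sum of the
translations by
\[
 w\in\{1-s',3-s',\dots,s'-1\}.
\]
Conjugation by the operator $\Gamma$ of Lemma~\ref{pre:rotation} turns
translation by $w$ into translation by $\pm2w$, followed by
multiplication by a function of modulus one. Such a term contributes to
the diagonal coefficient at $e_{C_b}$ only if $w\equiv0$ or
$w\equiv\pm b$ modulo $q$. As $|w|\le(q-3)/2$, only $w=0$ can contribute.

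Thus \eqref{ineq:gs} gives $(s'-1)/2\le\lceil s'/4\rceil$. This fails
for $s'=4$ and for $s'\ge6$. Hence $s'=1$ and $V\cong J$.

It remains to consider $V=J^{\oplus m}$. The braid group acts on
$\Hom(J^n,V^n)=(\mathbb C^m)^{\otimes n}$ through the flip multiplied by
the scalar $c_{J,J}=\theta_J\dim J$. Here $\theta_J=x^{p(p-2)}$, and
$\dim J=1$ for even $p$. If $p\equiv2\bmod4$, then $c_{J,J}=1$ and
$\B(V)$ is infinite. If $4\mid p$, then $c_{J,J}=-1$ and $\B(V)$ is an
exterior algebra. If $p$ is odd, then $c_{J,J}$ has order four, so
$\B(J)=\bigoplus_{n\le3}J^n$. In this case $\B(J\oplus J)$ is infinite.
Indeed, for $V=J\oplus J$ and $n=2$ the right side of \eqref{ineq:gs} is
zero, while $\dim H_2=4$ and $|\tr(\tau_2|H_2)|\le2$.
\end{proof}

For odd $k$, the subcategory $PSU(2)_k$ does not contain $J$.
So it has no nontrivial finite Nichols algebra. This includes the
Fibonacci category $PSU(2)_3$. The Yang--Lee category is the case
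$(p,q)=(2,5)$.

\subsection{Lie algebras of arbitrary type}

We return to the notation of Section~\ref{sec:fusion}.

\begin{lemma}\label{app:perron}
For large $k$, there is a Perron object $V_\mu\in\C(\g,k)$ such that
$\bar\mu$ is a multiple of $\varrho$ and all labels of $\mu$ are at least
$\kappa/(8h^\vee)$.
\end{lemma}

\begin{proof}
For large $\kappa$, the interval $[\kappa/(4h^\vee),\kappa/(2h^\vee)]$
contains a prime $a$ not dividing $6\kappa$. Let $\mu$ have level $k$,
with $\bar\mu+\varrho=a\varrho$. Then $\mu_i=a-1$ for $i\ge1$, and
$\mu_0+1=\kappa-a(h^\vee-1)\ge\kappa/2$. The value
$\chi_{V_\mu}(V_\lambda)$ is the sum of
$\exp(2\pi\sqrt{-1}\,a(\nu,\varrho)/\kappa)$ over the weights $\nu$ of
the $\g$-module with highest weight $\bar\lambda$, counted with
multiplicity. The same sum with $a=1$ is $\FP(V_\lambda)$.
Since $12(\nu,\varrho)\in\mathbb Z$, the two characters differ by the
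automorphism raising $12\kappa$-th roots of unity to the power $a$.
\end{proof}

\begin{proposition}\label{app:bounded}
For each admissible $j$ there is a constant $L_0$ with the following
property. Let $\lambda$ be a weight of any level $k$, and let $W$ be a
simple object of a modular category $\D$ with $\one\subset W^j$. If
$\B(V_\lambda\boxtimes W)$ is finite in $\C(\g,k)\boxtimes\D$, then
$L(\lambda)\le L_0$.
\end{proposition}

\begin{proof}
Suppose that $L=L(\lambda)$, and hence $k$, is large. Take $\mu$ from
Lemma~\ref{app:perron} and a Perron object $V_\mu\boxtimes X'$. Put
\[
 n=2j,\qquad D=d_\lambda,\qquad h=h(\lambda;\mu,\mu),\qquad
 h'=[W^nX':X']\ge1.
\]
The space $H_n$ is the tensor product of spaces of dimensions $h$ and
$h'$. The rotation $\tau_n$ is the tensor product of the two rotations,
each of order dividing $n$. By Lemma~\ref{pre:rotation} applied to the
first factor, $|\tr(\tau_n^i|H_n)|\le D^{n/2}h'$ for $0<i<n$. So the
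left side of \eqref{ineq:gs} is at least $(h/n-D^{n/2})h'$.

On the right side, write $Z=V_\zeta\boxtimes Z'$. For fixed $m$ and $Z'$,
the condition on $\theta_Z$ prescribes $\theta_\zeta$. Moreover
$\sum_{Z'}[W^m:Z'][Z'W^{n-m}X':X']=h'$. By
Proposition~\ref{fus:upper}, the right side is
$\lesssim h'D^n/L^{r+1/3}$. With Proposition~\ref{fus:lower}, we obtain
\[
 \frac{D^n}{L^r}\lesssim h\lesssim D^{n/2}+\frac{D^n}{L^{r+1/3}}.
\]
Lemma~\ref{fus:dim}(3) and $j>r$ give $D^{n/2}\gtrsim L^{r+1}$.
Hence $1\lesssim L^{-1}+L^{-1/3}$, and $L$ is bounded.
\end{proof}

\begin{theorem}\label{app:main}
Let $\g$ be a simple Lie algebra and let $\D$ be a modular category, for
instance $\D=\mathrm{Vec}$. There is a number $k_0$ such that the
following holds for all $k\ge k_0$.
\begin{enumerate}
\item If $V\in\C(\g,k)\boxtimes\D$ and $\B(V)$ is finite, then every
simple summand of $V$ has the form $J\boxtimes W$ with $J$ a simple
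current.
\item If $\g$ has type $G_2$, $F_4$ or $E_8$, then $\B(V)$ is infinite
for every nonzero object $V$ of $\C(\g,k)$ or of its Drinfeld center.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We may assume that $V=V_\lambda\boxtimes W$ is simple. Choose an
admissible $j$ such that $\one\subset W'^{\,j}$ and $\theta_{W'}^j=1$ for
all simple objects $W'$ of $\D$. By Proposition~\ref{app:bounded},
$L(\lambda)\le L_0$. So in \eqref{fus:current} the finite part
$\bar\lambda^\circ$ lies in a finite set independent of $k$.

The $j$-th power of every invertible object of $\C(\g,k)\boxtimes\D$ is
trivial. Hence $\theta_V^{2j}=1$ by Corollary~\ref{ineq:twist}. For the
same reason $\M_{J,V_{\lambda^\circ}}^j=1$ and
$\theta_J^{2j}=\M_{J,J}^j=1$. It follows that
$\theta_{\lambda^\circ}^{2j}=1$, that is,
\[
 j\bigl(|\bar\lambda^\circ+\varrho|^2-|\varrho|^2\bigr)\in\kappa\mathbb Z.
\]
The left side is bounded, and it is positive unless
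$\bar\lambda^\circ=0$. So $V_\lambda\cong J$ for large $k$.

(2) The Drinfeld center is $\C(\g,k)\boxtimes\C(\g,k)^{\mathrm{rev}}$,
and it contains $\C(\g,k)$. Let $V=V_\lambda\boxtimes V_{\lambda'}$ have
finite Nichols algebra. Then $L(\lambda)\le L_0$ by
Proposition~\ref{app:bounded}. Reversing the braiding multiplies the
quantum symmetrizer by the inverse of the half twist, and so preserves
finiteness. Thus also $L(\lambda')\le L_0$.

In these types $0$ is the only special node, so $\bar\lambda$ and
$\bar\lambda'$ are bounded. The weight lattice is $Q$, so both
$\g$-modules have a zero weight. Take $\mu$ from
Lemma~\ref{app:perron}. For large $k$, the Kac--Walton rule gives
$V_\mu\subset V_\lambda V_\mu$ and $V_\mu\subset V_{\lambda'}V_\mu$.
The character $\chi_{V_\mu}$ is real, so it is unchanged by reversing
the braiding. Hence $X=V_\mu\boxtimes V_\mu$ is a Perron object with
$[VX:X]\ne0$. This contradicts Theorem~\ref{ineq:main}(1).
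\end{proof}

Let $V=J_1\oplus\dots\oplus J_t$ be a sum of simple currents. After
grading $V$ by $\mathbb Z^t$, the quantum symmetrizers have the same
ranks as those of a braiding of diagonal type with
$q_{ii}=c_{J_i,J_i}$ and $q_{ii'}q_{i'i}=\M_{J_i,J_{i'}}$.
Theorem~\ref{app:main}(1) and \cite{Hec} thus give all finite Nichols
algebras in $\C(\g,k)$ for $k\ge k_0$.

\begin{remark}\label{app:low}\upshape
Theorem~\ref{app:main}(1) can fail at small levels. The fourth
fundamental representation of $\mathfrak{so}_{16}$ has dimension two and
twist $-1$ at level two. Under de-equivariantization it becomes a sum of
two fermions which centralize each other, so its Nichols algebra is
finite. It also matters that $\D$ is fixed. The quantum exterior algebra
of the vector representation of $\mathfrak{sl}_N$ is a finite Nichols
algebra after the braiding is rescaled, but the pointed category which
realizes the rescaling depends on $k$.
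\end{remark}

\subsection{Connected Hopf algebras}

The results above restrict all Hopf algebras with trivial coradical in
these categories, whether or not they are generated in degree one.
For the three families of \cite{Li}, the following sharpens
\cite[Corollary~6.7(2)]{Li}.

\begin{corollary}
Let $H$ be a Hopf algebra in $\C$ with coradical $\one$.
\begin{enumerate}
\item If $\C$ is $SU(2)_k$, $\Rep\mathcal M(p,q)$, or $\C(\g,k)$ with
$k\ge k_0$, then $H$ is a direct sum of invertible objects.
\item We have $H\cong\one$ if $\C$ is $PSU(2)_k$ with $k$ odd,
$SU(2)_k$ with $4\mid k$, $\Rep\mathcal M(p,q)$ with
$pq\equiv2\bmod4$, or one of the categories in
Theorem~\ref{app:main}\textup{(2)}.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $R$ be the graded Hopf algebra associated with the coradical
filtration. It is isomorphic to $H$ as an object. It is connected, its
primitive part is $P=R(1)$, and the iterated coproduct embeds $R(n)$
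into $P^n$. The subalgebra generated by $P$ is $\B(P)$ by
\cite[Lemma~2.6]{Li}, so $\B(P)$ is finite. By
Theorems~\ref{app:rank-one} and~\ref{app:main}, $P$ is a sum of
invertible objects in case (1), and $P=0$ in case (2).
\end{proof}

\end{document}
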